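\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\so}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\title{On tangents of point sets in Galois planes and small semiovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiss, Marcugini and Pambianco conjectured that a semioval of $\PG(2,q)$, $q>7$, with fewer than $3(q-1)/2$ points is an oval. We prove this conjecture for every even $q$. For odd $q>7$ we prove that a semioval with fewer than $4q/3$ points is an oval. The previous thresholds were about $q+3\sqrt q$ for even $q$, and $q+3$ or $q+4$ for odd $q$.

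The proofs rest on a general result: if a set of somewhat less than $2q$ points has few tangents, then these tangents belong to an envelope of very small class. As a further application we show that the minimum number of odd-secants of a $(q+r)$-set in $\PG(2,q)$, $q$ odd, is exactly $r(q-r)+2$ when $2\le r\le\sqrt q/45$, and we describe the extremal sets.
\end{abstract}

\section{Introduction}

Let $\so$ be a set of points of the projective plane $\PG(2,q)$, where $q$ is a power of the prime $p$. A line containing exactly one point of $\so$ is a \emph{tangent} to $\so$, and a line containing an odd number of points of $\so$ is an \emph{odd-secant}. A non-empty set is a \emph{semioval} if each of its points lies on exactly one tangent. An \emph{arc} is a set without three collinear points, and an \emph{oval} is an arc of size $q+1$. Counting on the lines through one of its points, we see that a semioval has at least $q+1$ points, with equality precisely for ovals. For background on semiovals see Kiss \cite{survey}.

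A basic question is how large the next semioval is. For $q$ odd, Blokhuis \cite{Blokhuis} constructed semiovals of size $3(q-1)/2$. Kiss, Marcugini and Pambianco \cite{KMP} conjectured that for $q>7$ nothing lies between this size and the ovals. The known lower bounds are far from the conjecture. For $q>7$, Blokhuis \cite{Blokhuis} excluded the size $q+2$. The size $q+3$ was studied by Bartoli \cite{Bartoli} for $q\le17$, and it was excluded by Csajb\'ok \cite{Csajbok} for $q>5$, $p\ne3$, with the help of R\'edei type blocking sets. For even $q>16$, Csajb\'ok \cite{Csajbok} deduced from the stability theorem of Sz\H onyi and Weiner \cite{SzW} that semiovals with at most $q+3\lfloor\sqrt q\rfloor-11$ points are ovals. To our knowledge these bounds have not been improved.

Our main result, contained in Theorems \ref{odd} and \ref{even}, is that a semioval $\so$ of $\PG(2,q)$, $q>7$, which is not an oval satisfies
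\[
|\so|\ \ge\ \begin{cases} 3(q-1)/2 & \text{if $q$ is even},\\ 4q/3 & \text{if $q$ is odd}.\end{cases}
\]
This proves the conjecture for all even $q$, and for $q=9,11,13$. For odd $q\ge17$ we do not prove the full conjecture. Remark \ref{left} describes what is left.

The starting point is Segre's lemma of tangents. Segre \cite{Segre} used it to put the tangents of an arc on an algebraic envelope. Blokhuis, Seress and Wilbrink \cite{BSW} did the same for the long secants of a set without tangents. Ball and Csajb\'ok \cite{BC} applied the lemma to sets having both tangents and long secants. In Section \ref{envelope} we view the lemma as the construction of a rational function on a union of lines of the dual plane, whose poles are the tangents. We then look for a denominator of least degree for this function. The possible denominators come from sections of a vector bundle of rank two, and this bundle is unstable when there are few tangents. The instability criterion is due to Schwarzenberger \cite{Schw}, and its use to produce curves of low degree is in the spirit of Reider's method \cite{Reider}. For a semioval we obtain an envelope of class at most five as soon as $|\so|<3(q-1)/2$, which is exactly the range of the conjecture.

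The last section concerns a problem of Balister, Bollob\'as, F\"uredi and Thompson \cite{BBFT}, who asked for the minimum number of odd-secants of an $n$-set in $\PG(2,q)$, $q$ odd. In Theorem \ref{oddsec} we determine this number for $q+2\le n\le q+\sqrt q/45$.

\section{An envelope for the tangents}
\label{envelope}

In this section $\so$ is any set of $n\ge q+2$ points of $\PG(2,q)$, and $t$ is the number of its tangents. We put
\[
k=n-q-2,\qquad c=n-2k=2q+4-n.
\]
Let $K$ be the algebraic closure of $\GF(q)$. We work in the dual plane over $K$, with coordinates $X=(X_1,X_2,X_3)$. Its \emph{rational} points, that is, those defined over $\GF(q)$, are the lines of $\PG(2,q)$. By a function we mean a homogeneous rational function.

Represent each $P\in\so$ by a fixed vector of $\GF(q)^3$. We also write $P$ for the linear form $P\cdot X$, and we denote the line $P\cdot X=0$ by $L_P$. Let $F=\prod_{P\in\so}P$, and let $\cA$ be the curve $F=0$. Denote by $m(X)$ the number of lines $L_P$ through $X$. For rational $X$ this is the number of points of $\so$ on the corresponding line of $\PG(2,q)$, and for other points $m(X)\le1$. The tangents to $\so$ form the set $\cT$ of rational points with $m(X)=1$.

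Put $X^q=(X_1^q,X_2^q,X_3^q)$. On $L_P$ both $X$ and $X^q$ are orthogonal to $P$, so their vector product is $X\times X^q=w_P(X)P$. Here $w_P$ is a form of degree $q+1$ on $L_P$, with a simple zero at each rational point. Define the function $g_P$ of degree $k$ on $L_P$ by
\[
g_P=\frac{F/P}{w_P}.
\]
Then
\begin{equation}
\label{grad}
\nabla F=g_P\cdot(X\times X^q)\quad\text{on }L_P.
\end{equation}
A change of coordinates over $\GF(q)$ multiplies all the $g_P$ by the same non-zero constant. The second part of the next lemma is a form of the lemma of tangents. The lemma holds for sets of any size.

\begin{lemma}
\label{segre}
\begin{enumerate}
\item The order of $g_P$ at a rational point $X\in L_P$ is $m(X)-2$, and $g_P$ has no other zeros or poles.
\item If $X=L_P\cap L_Q$ and $m(X)=2$, then $g_P(X)=-g_Q(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $L_P$ the order of $F/P$ at $X$ is $m(X)-1$, which gives part 1. In part 2 we may assume that the two forms are $X_1$ and $X_2$, so $F=X_1X_2U$. We have $w_P=X_2X_3^q-X_2^qX_3$ and $w_Q=X_1^qX_3-X_1X_3^q$. Hence the values of $g_P$ and $g_Q$ at $(0,0,1)$ are $U(0,0,1)$ and $-U(0,0,1)$.
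\end{proof}

\begin{lemma}
\label{local}
For each $X\in\cA\setminus\cT$ there is a function $f$ of degree $2k$ on the plane, regular at $X$, which restricts to $g_P^2$ on every line $L_P$ through $X$. If $m(X)\ge3$, or if $m(X)=2$ and $q$ is even, then $f$ can be chosen so that its partial derivatives vanish at $X$.
\end{lemma}
\begin{proof}
Use affine coordinates $x,y$ with origin $X$. The case $m(X)=1$ is clear.

If $m(X)=2$, take the two lines as axes. Regular functions $a(x)$ and $b(y)$ on the axes with $a(0)=b(0)$ are restrictions of $a(x)+b(y)-a(0)$. By Lemma \ref{segre} this applies to $g_P^2$ and $g_Q^2$. For $q$ even it applies to $g_P$ and $g_Q$, so $f$ can be chosen to be a square, and then its derivatives are zero.

Let $m=m(X)\ge3$. For a line $L_P$ through $X$, let $F_P$ be the product of the equations of the other $m-1$ lines through $X$. On $L_P$ the order of $g_P^2$ at $X$ is $2m-4\ge m-1$. Thus $g_P^2/F_P$ is the restriction of a function $u_P$ regular at $X$. The function $f=\sum u_PF_P$ has the required restrictions, and it vanishes at $X$ to order at least $m-1\ge2$.
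\end{proof}

\begin{definition}
A \emph{pair of degree $e$} for $\so$ consists of forms $\Psi\ne0$ and $\Phi$ over $K$, of degrees $e$ and $e+2k$, such that
\begin{equation}
\label{pair}
\Psi g_P^2=\Phi\quad\text{on $L_P$, for every }P\in\so.
\end{equation}
A pair of least possible degree is called \emph{minimal}.
\end{definition}

Pairs exist, for example $(F,0)$. Condition \eqref{pair} is a system of linear equations over $\GF(q)$ for the coefficients, so there is a minimal pair defined over $\GF(q)$. By Lemma \ref{segre}, the restriction of $\Psi$ to $L_P$ vanishes at least twice at each point of $\cT\cap L_P$. In particular, $\Psi=0$ is an envelope containing all tangents to $\so$.

\begin{theorem}
\label{main}
Suppose that $2t<s(c-s)$ for some positive integer $s$. Then the degree $e$ of a minimal pair satisfies
\[
e<\min\{s,\,c-s\}\qquad\text{and}\qquad e(c-e)\le2t.
\]
\end{theorem}
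\begin{proof}
The points of $\cT$ are simple points of $\cA$, so $Z=2\sum_{X\in\cT}X$ is a Cartier divisor on $\cA$. Let $\cL$ be the line bundle $\cO_{\cA}(2k)\otimes\cO_{\cA}(Z)$. By Lemmas \ref{segre} and \ref{local}, the functions $g_P^2$ define a global section $\varphi$ of $\cL$ which generates $\cL$ at the points of $\cT$. Write $\cO$ for the structure sheaf of the plane and consider the map
\[
\cO\oplus\cO(2k)\longrightarrow\cL,\qquad(\Psi,\Phi)\longmapsto\Psi\varphi-\Phi.
\]
It is surjective, since the first summand maps onto $\cL$ at the points of $\cT$ and the second one does so elsewhere. Let $\cV$ be its kernel. Locally we have a surjection $\cO^2\to\cO/(F)$, whose kernel is isomorphic to $\cO\oplus F\cO$. Hence $\cV$ is a vector bundle of rank two.

Projection to the first summand gives an exact sequence
\begin{equation}
\label{seq}
0\longrightarrow\cO(-c)\longrightarrow\cV\longrightarrow\cI_Z\longrightarrow0,
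\end{equation}
where $\cI_Z$ is the ideal sheaf of $Z$, viewed as a subscheme of the plane of length $2t$. Indeed, $\Psi\varphi$ has no poles if and only if $\Psi$ vanishes on $Z$, and $(0,\Phi)$ lies in $\cV$ if and only if $F$ divides $\Phi$. For $j<c$, the non-zero global sections of $\cV(j)$ are therefore exactly the pairs of degree $j$. From \eqref{seq} we get $c_1(\cV)=-c$ and
\[
c_2(\cV(j))=2t-j(c-j),\qquad
\chi(\cV(j))=\frac{(j+1)(j+2)}2+\frac{(j-c+1)(j-c+2)}2-2t.
\]

Take $j=\lfloor c/2\rfloor-1$. Then $\chi(\cV(j))=\lfloor c^2/4\rfloor-2t\ge s(c-s)-2t>0$. The dual of $\cV$ is $\cV(c)$, and $c-j-3\le j$, so Serre duality gives
\[
h^2(\cV(j))=h^0(\cV(c-j-3))\le h^0(\cV(j)).
\]
It follows that $h^0(\cV(j))>0$, and hence $e<c/2$.

A minimal pair is a section of $\cV(e)$ which does not vanish along any curve, since otherwise we could divide it by the equation of that curve. Its zero scheme is thus finite, of length $c_2(\cV(e))$. This gives $e(c-e)\le2t<s(c-s)$. Together with $e<c/2$, this implies $e<\min\{s,c-s\}$.
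\end{proof}

Next we show that common factors of $\Psi$ and $\Phi$ come only from points lying on many tangents.

\begin{lemma}
\label{gcd}
Under the hypothesis of Theorem \ref{main}, let $(\Psi,\Phi)$ be a minimal pair, of degree $e$. Let $\so_0$ be the set of those $P\in\so$ which divide $\Psi$.
\begin{enumerate}
\item We have $\Phi\ne0$ and $\gcd(\Psi,\Phi)=\prod_{P\in\so_0}P$.
\item Each point of $\so_0$ lies on at least $(c-e)/2$ tangents to $\so$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Phi=0$, then $F$ divides $\Psi$, which is impossible as $e<c/2<n$. By \eqref{pair}, each $P\in\so_0$ divides $\Phi$. Let $R$ be an irreducible common factor of $\Psi$ and $\Phi$. If $R$ does not divide $F$, or if $R^2$ divides both forms, then $(\Psi/R,\Phi/R)$ is a pair of smaller degree. This proves part 1.

Let $P\in\so_0$ lie on $t_P$ tangents. The forms $\Psi/P$ and $\Phi/P$ satisfy \eqref{pair} on every line $L_Q$, $Q\ne P$. By minimality, the function $\delta=(\Psi/P)g_P^2-\Phi/P$ on $L_P$ is not zero. It has degree $e+2k-1$ and at most $2t_P$ poles, counted with multiplicity. Let $X\in L_P$ with $m(X)\ge2$, and take $f$ from Lemma \ref{local}. The function $(\Psi/P)f-\Phi/P$ is regular at $X$ and vanishes on the other $m(X)-1$ lines through $X$. So $\delta$ has order at least $m(X)-1$ at $X$. Altogether $\delta$ has at least $n-1$ zeros, and hence $n-1-2t_P\le e+2k-1$, that is, $2t_P\ge c-e$.
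\end{proof}

\section{Small semiovals}

We first recall the example and the conjecture mentioned in the Introduction.

\begin{example}[Blokhuis \cite{Blokhuis}]
\label{triangle}
For odd $q>3$, the points $(0:1:a)$, $(a:0:1)$ and $(1:a:0)$, where $-a$ runs through the non-squares of $\GF(q)$, form a semioval with $3(q-1)/2$ points.
\end{example}

\begin{conjecture}[Kiss, Marcugini and Pambianco {\cite[Conjecture 11]{KMP}}]
\label{conj}
For $q>7$, the only semiovals of $\PG(2,q)$ with fewer than $3(q-1)/2$ points are the ovals.
\end{conjecture}

If $\so$ is a semioval, then each line $L_P$ contains exactly one point of $\cT$. We denote this point by $X_P$. The $n$ points $X_P$ are distinct, so $t=n$.

\begin{proposition}
\label{five}
Let $\so$ be a semioval of size $n<3(q-1)/2$ which is not an oval. Let $(\Psi,\Phi)$ be a minimal pair for $\so$, of degree $e$.
\begin{enumerate}
\item We have $e\le5$, $e<c/2$ and $e(c-e)\le2n$.
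\item The forms $\Psi$ and $\Phi$ are coprime, and no $L_P$ is a component of the curve $\Psi=0$.
\item Each $L_P$ meets this curve at $X_P$ with multiplicity at least two.
\end{enumerate}
\end{proposition}
\begin{proof}
As $\so$ is not an oval, $n\ge q+2$. The inequality $2n<6(c-6)=6(2q-2-n)$ is equivalent to $n<3(q-1)/2$. Theorem \ref{main} with $s=6$ gives part 1, and also $c-e>6$. Each point of $\so$ is on only one tangent, so $\so_0$ is empty by Lemma \ref{gcd}. This gives part 2. Part 3 holds because $g_P^2$ has a double pole at $X_P$.
\end{proof}

The following lemma is needed to exclude envelopes of class three.

\begin{lemma}
\label{cubic}
Let $\Gamma$ be a non-singular plane cubic over $\GF(q)$, $q\ge11$ odd. Let $\cU$ be a set of rational points of $\Gamma$ such that the tangent line of $\Gamma$ at a point of $\cU$ never contains another point of $\cU$. Then $|\cU|<(6q+3)/5$.
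\end{lemma}
\begin{proof}
Let $E$ be the group of rational points of $\Gamma$. Put $N=|E|$ and $b=N-|\cU|$. By Hasse's bound, $N\le M:=q+1+\lfloor2\sqrt q\rfloor$. Note that $M\ge18$. The tangent at $X\in E$ meets $\Gamma$ again at $\pi(X)=X_0-2X$, for a fixed $X_0\in E$. If $X\in\cU$, then $\pi(X)=X$ or $\pi(X)\notin\cU$. All non-empty fibres of $\pi$ have the same size $u\in\{1,2,4\}$.

Suppose $u=1$. Since $\pi$ has at most nine fixed points, $|\cU|-9\le b$. So $|\cU|\le(M+9)/2\le3M/4$.

Suppose $u>1$. At most $b$ points of $\pi(E)$ lie outside $\cU$. Each point of $\pi(E)\cap\cU$ has at least $u-1$ preimages outside $\cU$. Hence $N/u\le b+b/(u-1)$, that is, $b\ge N(u-1)/u^2$. For $u=2$ this gives $|\cU|\le3N/4$. For $u=4$ it gives $|\cU|\le13N/16$, and in this case $4$ divides $N$.

In all cases
\[
|\cU|\le\max\left\{\frac{3M}4,\ \frac{13}4\left\lfloor\frac M4\right\rfloor\right\}.
\]
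For $q=11,13,17$ we get $|\cU|\le13,16,19$, respectively, as required. For $q\ge19$ we have $31q-130\sqrt q-17>0$, which is equivalent to $\frac{13}{16}(q+1+2\sqrt q)<(6q+3)/5$.
\end{proof}

\begin{theorem}
\label{odd}
A semioval of $\PG(2,q)$, $q>7$ odd, with fewer than $4q/3$ points is an oval. In particular, Conjecture \ref{conj} holds for $q=9,11,13$.
\end{theorem}
\begin{proof}
Let $\so$ be a semioval of size $n$ which is not an oval. Since $4q/3\le3(q-1)/2$ for $q\ge9$, we may assume $n<3(q-1)/2$. Choose a minimal pair over $\GF(q)$ and apply Proposition \ref{five}. It is enough to show $e\ge4$. Indeed, $4\le e<c/2$ gives
\[
2n\ge e(c-e)\ge4(c-4)=4(2q-n),
\]
that is, $n\ge4q/3$.

Suppose $e\le3$, and let $\Gamma$ be the curve $\Psi=0$. It contains the $n\ge q+2$ points of $\cT$. By parts 2 and 3 of Proposition \ref{five}, a point of $\cT$ on a linear component of multiplicity one must lie on another component as well. Consequently, if $\Gamma$ contains an irreducible conic or a multiple line, then $\cT$ lies on that conic or line. If $\Gamma$ consists of distinct lines, then $|\cT|\le3$. In these cases $|\cT|\le q+1$, a contradiction.

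So $\Gamma$ is an absolutely irreducible cubic. Now $3(c-3)\le2n$ gives $n\ge(6q+3)/5>q+2$. For $q=9$ this contradicts $n<12$, thus $q\ge11$. A singular absolutely irreducible cubic has at most $q+2$ rational points, so $\Gamma$ is non-singular. Its tangent at $X_P$ is $L_P$, and this line contains no other point of $\cT$. Lemma \ref{cubic} yields $n<(6q+3)/5$, a contradiction.

The last assertion holds because $\lceil4q/3\rceil=3(q-1)/2$ for $q=9,11,13$.
\end{proof}

\begin{remark}
\label{left}
The proof shows that a counterexample to Conjecture \ref{conj} with $q$ odd would have $q\ge17$, at least $4q/3$ points, and a minimal pair of degree $4$ or $5$. We have not been able to exclude these two degrees. The main obstacle is the case when every tangent passes through one of two fixed points. Such semiovals come very close to the conjectured bound. When $q$ is a power of $3$, the construction of Csajb\'ok, H\'eger and Kiss \cite[Example 2.12]{CHK}, applied to the graph of $x\mapsto x^3$, gives one of size $(3q-1)/2$.
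\end{remark}

\section{Small semiovals when $q$ is even}

In the two lemmas of this section $q$ is even, $\so$ is a semioval of size $n<3(q-1)/2$ which is not an oval, and $(\Psi,\Phi)$ is a minimal pair for $\so$ over $\GF(q)$. Then $q+2\le n\le3q/2-2$. With Proposition \ref{five} we have
\begin{equation}
\label{range}
0\le2k\le q-8,\qquad e\le5.
\end{equation}

\begin{lemma}
\label{square}
There are forms $\Psi_0$ and $\Phi_0$ over $\GF(q)$ such that $\Psi=\Psi_0^2$ and $\Phi=\Phi_0^2$.
\end{lemma}
\begin{proof}
Let $\partial$ be one of the three partial derivatives. For $P\in\so$ consider the function
\[
W=\partial\Phi+g_P^2\,\partial\Psi
\]
on $L_P$. Its degree is $e+2k-1\le q-4$. Its only possible pole is $X_P$, and this pole has order at most two.

Let $X\ne X_P$ be a rational point of $L_P$. Then $m(X)\ge2$, so $F$ and $\partial F$ vanish at $X$. Take $f$ from Lemma \ref{local}, with $\partial f(X)=0$. As $\Phi-\Psi f$ vanishes on all lines of $\cA$ through $X$, we can write $\Phi=\Psi f+Fv$ with $v$ regular at $X$. Differentiation gives $\partial\Phi(X)=f(X)\,\partial\Psi(X)$, that is, $W(X)=0$. Thus $W$ has at least $q$ zeros and at most two poles. Since its degree is less than $q-2$, it is identically zero.

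On $L_P$ we have $\partial(\Psi\Phi)=\Psi W=0$. This holds for all $P\in\so$, so $F$ divides $\partial(\Psi\Phi)$. By \eqref{range} the latter form has degree $2e+2k-1\le q+1<n$, and hence it is zero. All partial derivatives of $\Psi\Phi$ vanish, so $\Psi\Phi$ is a square. The assertion follows because $\Psi$ and $\Phi$ are coprime.
\end{proof}

The envelope turns out to contain all odd-secants, and not only the tangents.

\begin{lemma}
\label{parity}
If $X$ is a rational point and $m(X)$ is odd, then $\Psi_0(X)=0$.
\end{lemma}
\begin{proof}
Suppose $m=m(X)\ge1$ and $\Psi_0(X)\ne0$. Then $X\notin\cT$, so $m\ge2$. Choose coordinates with $X=(0,0,1)$, and work in the affine plane $X_3=1$ with coordinates $x,y$. Square roots are unique in characteristic two. So by Lemma \ref{square} there is a function $\gamma$, regular at $X$, which restricts to $g_P$ on every $L_P$. By \eqref{grad},
\[
F_x=\gamma\cdot(y-y^q)+aF,\qquad F_y=\gamma\cdot(x^q-x)+bF,
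\]
where $a$ and $b$ are regular at $X$. The first equation shows that $\gamma$ vanishes at $X$ to order at least $m-2$. Therefore
\[
xF_x+yF_y=\gamma\cdot(x^qy-xy^q)+(ax+by)F
\]
vanishes at $X$ to order greater than $m$. By Euler's formula, its homogeneous part of degree $m$ is $m$ times the lowest homogeneous part of $F$. Hence $m$ is even.
\end{proof}

\begin{theorem}
\label{even}
A semioval of $\PG(2,q)$, $q$ even, with fewer than $3(q-1)/2$ points is an oval. Thus Conjecture \ref{conj} holds for every even $q$.
\end{theorem}
\begin{proof}
Suppose that $\so$ is a counterexample. The curve $\Psi_0=0$ is defined over $\GF(q)$, has degree at most two, and contains the $n\ge q+2$ points of $\cT$. So it is the union of two distinct rational lines. By Proposition \ref{five}, neither of them is a line $L_P$. We now return to $\PG(2,q)$. By Lemma \ref{parity} there are two points $C_1,C_2\notin\so$ such that each odd-secant of $\so$ passes through $C_1$ or $C_2$. Put $\ell=C_1C_2$. The tangents do not fit into one pencil, so for $i=1,2$ there is a tangent $\ell_i\ne\ell$ through $C_i$.

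The intersection numbers of $\so$ with the lines through a point add up to $n$ or to $n+q$. Hence for every point $R\notin\ell$ we have
\[
|RC_1\cap\so|+|RC_2\cap\so|\equiv n\pmod2.
\]
The choice $R=\ell_1\cap\ell_2$ shows that $n$ is even. Letting $R$ run along $\ell_1$ and $\ell_2$, we see that all lines through $C_1$ or $C_2$, other than $\ell$, are odd-secants. Counting on the lines through $C_1$ now shows that $|\ell\cap\so|$ is even. In particular, $\ell$ is not a tangent.

Let $n_i$ be the number of tangents through $C_i$, so that $n_1+n_2=n$. There are $q-n_i$ further odd-secants through $C_i$, and each of them contains at least three points of $\so$. Thus
\[
n\ge n_i+3(q-n_i)\qquad\text{for }i=1,2.
\]
Adding the two inequalities gives $2n\ge6q-2n$. So $n\ge3q/2$, a contradiction.
\end{proof}

\section{Sets of $q+r$ points with few odd-secants, $q$ odd}

Balister et al.\ \cite{BBFT} determined the minimum number of odd-secants of an $n$-set for $n\le q+1$. For $n=q+2$ they conjectured the value $2q-2$, and they left the range $q+2<n<2q-1$ open. For $n=q+2$, Csajb\'ok \cite{Csajbok} proved the lower bound $(8q+12)/5$ when $q>13$, and Ball and Csajb\'ok \cite{BC} improved it to $2q-O(1)$. Both papers point to larger sets as the next step.

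We combine Theorem \ref{main} with Segre's idea of counting the points of a component of the envelope. We use the Hasse--Weil bound in the following form \cite{AP}: an absolutely irreducible plane curve of degree $d$ over $\GF(q)$ has at most $q+1+(d-1)(d-2)\sqrt q$ rational points. An absolutely irreducible curve of degree $d$ which is not defined over $\GF(q)$ has at most $d^2$ rational points, by B\'ezout's theorem.

\begin{lemma}
\label{conic}
Let $q$ be odd and $2\le r\le\sqrt q/45$. If a set $\so$ of $q+r$ points has at most $rq$ tangents, then some irreducible conic contains at least $0.97q$ points of $\so$.
\end{lemma}
\begin{proof}
We have $k=r-2$ and $c=q+4-r$. For $s=2r+1$ we get $s(c-s)=2rq+q-3(r-1)(2r+1)>2t$. So a minimal pair $(\Psi,\Phi)$ has degree $e\le2r$. With $\so_0$ as in Lemma \ref{gcd}, put $G=\prod_{P\in\so_0}P$ and $\so_1=\so\setminus\so_0$. Then $|\so_1|\ge q-r$.

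From now on $g_P$ and $m(X)$ refer to $\so_1$. Passing from $\so$ to $\so_1$ divides $g_P$ by $G$. Write $(\Phi/G)/(\Psi G)$ in lowest terms as $\Phi_1/\Psi_1$. For $P\in\so_1$, neither of these two forms vanishes on $L_P$, and
\[
g_P^2=\Phi_1/\Psi_1\ \text{ on }L_P,\qquad\deg\Phi_1+\deg\Psi_1\le2k+2e\le6r-4.
\]
Summing over the points $X\in L_P$ with $m(X)\ge3$, we obtain from Lemma \ref{segre} that
\begin{equation}
\label{zeros}
\sum(m(X)-1)\le\sum2(m(X)-2)\le\deg\Phi_1.
\end{equation}
In particular $m(X)\le3r$ for all $X$.

First we show that $\Phi_1/\Psi_1$ is not a square over $K$. Suppose it equals $\gamma^2$. Then $g_P=\varepsilon_P\gamma$ on $L_P$, with $\varepsilon_P=\pm1$. Call $P,Q\in\so_1$ adjacent if $X=L_P\cap L_Q$ satisfies $m(X)=2$ and $\Psi_1(X)\ne0$. Adjacent points have opposite signs, by Lemma \ref{segre}. By \eqref{zeros}, each point is adjacent to all but fewer than $6r$ of the others. Since $|\so_1|>12r+2$, there are three pairwise adjacent points. This is impossible for $q$ odd.

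Hence $\Phi_1/\Psi_1$ has odd order $a$ along some absolutely irreducible curve $\Gamma$, of degree $d<6r$. Call a point of $\Gamma$ bad if it is singular on $\Gamma$ or lies on another component of $\Phi_1\Psi_1=0$, and good otherwise. Let $\mu_X$ be the multiplicity of $\Gamma$ at $X$. The genus formula and B\'ezout's theorem give
\[
\sum_{X\text{ bad}}\mu_X\le d(d-1)+d(6r-d)\le6rd.
\]
At most $\mu_X$ lines are tangent to $\Gamma$ at $X$. So the intersection multiplicities of $\Gamma$ with the lines $L_P$, $P\in\so_1$, at $X$ add up to at most $\mu_X(m(X)+d)\le9r\mu_X$. Of the $d|\so_1|$ intersections of $\Gamma$ with these lines, at least $d(q-r-54r^2)\ge0.97dq$ therefore occur at good points.

Suppose that $L_P$ meets $\Gamma$ at a good point $X$ with multiplicity $i\ge1$. Then $g_P^2$ has order $ai\ne0$ at $X$. So $X$ is rational and $ai=2(m(X)-2)$. As $a$ is odd, $i$ is even, and $L_P$ is the tangent of $\Gamma$ at $X$. This applies to every line $L_Q$, $Q\in\so_1$, through $X$. Hence $m(X)=1$ and $i=2$. It follows that $d\ge2$, and that $\Gamma$ has at least $0.485dq$ rational points whose tangents are lines $L_P$.

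For $d\ge3$, the number of rational points of $\Gamma$ is at most
\[
d\left(\frac{q+1}3+6r\sqrt q\right)\le d\left(\frac{q+1}3+\frac{2q}{15}\right)<0.47dq.
\]
So $\Gamma$ is a conic. It is defined over $\GF(q)$, and at least $0.97q$ of the lines $L_P$ are tangent to it. The corresponding points $P$ lie on the dual conic.
\end{proof}

Recall that a point off an irreducible conic is \emph{external} if it lies on two tangents of the conic.

\begin{theorem}
\label{oddsec}
Let $q$ be odd and $2\le r\le\sqrt q/45$. The minimum number of odd-secants of a $(q+r)$-set in $\PG(2,q)$ is $r(q-r)+2$. The extremal sets are the unions of an irreducible conic with an arc of $r-1$ external points, no two of which lie on a common tangent of the conic.
\end{theorem}
\begin{proof}
Write $o(\so)$ for the number of odd-secants of $\so$. Let $\so$ be a $(q+r)$-set with $o(\so)\le r(q-r)+2\le rq$. Let $\cC$ be the conic given by Lemma \ref{conic}, let $\cM$ be the symmetric difference of $\so$ and $\cC$, and put $j=|\cM|$. Then $r-1\le j\le0.06q+r+1<(q-2)/2$.

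A line is an odd-secant of $\so$ if and only if it is an odd-secant of exactly one of $\cC$ and $\cM$. Each point of $\cM$ lies on at least $q+2-j$ tangents to $\cM$. So $o(\cM)\ge j(q+2-j)$, with equality exactly when $\cM$ is an arc. At most $2j$ of the $q+1$ tangents of $\cC$ are odd-secants of $\cM$, with equality exactly when all points of $\cM$ are external and no two share a tangent. Hence
\[
o(\so)\ge q+1+j(q+2-j)-4j=q+1+j(q-2-j).
\]
The right-hand side is strictly increasing in our range of $j$, and it equals $r(q-r)+2$ for $j=r-1$. Also, $j=r-1$ means that $\cC\subset\so$. This proves the lower bound and describes the case of equality.

It remains to show that such sets exist. Let $\cC$ be the conic through the points $(1:x:x^2)$. Its tangents at the parameters $x$ and $x+1$ meet in $(1:x+\frac12:x^2+x)$. These external points lie on another irreducible conic, so they form an arc. Since $3(r-1)\le q$, we can choose $r-1$ values of $x$ for which the pairs $\{x,x+1\}$ are disjoint.
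\end{proof}

\end{document}
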